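\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\A}{\mathbf{A}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Brownian motion among random permeable barriers:\\ exact diffusivity and long-time tails in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Brownian motion in $\bR^d$ obstructed by a stationary random family of permeable hyperplanes, which may intersect. This is the random permeable barrier model of diffusion MRI. For $d\geq2$ its long-time behaviour has been described by an approximate renormalization group calculation.

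We determine this behaviour exactly. We prove a quenched invariance principle with an explicit covariance matrix. For Poisson barriers we prove the predicted $t^{-1/2}$ relaxation of the diffusion coefficient, find its amplitude, which differs from the renormalization group value, and obtain the asymptotics of the kurtosis. Correlated barriers and heavy-tailed resistances are treated as well. The proofs rest on two explicit martingales and a limit theorem for sums of local times.
\end{abstract}

\section{Setting and the main results}

A diffusion experiment on biological tissue does not resolve individual membranes. It measures the variance of the molecular displacement as a function of time. The growth rate of this variance tends to a homogenized diffusivity, and the way in which it does so reflects the arrangement of the membranes.

Novikov, Fieremans, Jensen and Helpern \cite{NFJH} introduced a basic model for this effect, which is now used to estimate cell sizes and permeabilities in muscle \cite{Fie}. Its membranes are hyperplanes with random positions and orientations. Let $D_0$ be the free diffusivity, $S$ the membrane area per unit volume, and $r$ the ratio of $D_0$ to the permeability. A renormalization group argument, supported by simulations in the plane, led to the following predictions for every dimension $d$.
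\begin{itemize}
\item[(P1)] The limiting diffusivity is $D_0/(1+\zeta)$, where $\zeta=rS/d$.
\item[(P2)] The limit is approached at the rate $t^{-1/2}$.
\end{itemize}
For correlated barriers with structure factor of order $|k|^{\mathfrak p}$, the rate is expected to be $t^{-(1+\mathfrak p)/2}$, see \cite{NJHF}. For $d\geq2$ the barriers cross each other, and we know of no proof of any of these statements.

In this paper we prove (P1) and (P2), and the correlated version for $|\mathfrak p|<1$ under a uniform integrability condition. Our starting point is the mechanism of Aryasova, Pavlyukevich and Pilipenko \cite{APP24,APP25}: when the spacing and the strength of interfaces are of the same small order, the weighted sum of their local times turns into an ordinary time integral. In those papers the sum acts as a drift or as a clock. Here it will be the bracket of a martingale.

We now describe the model, with $D_0=1/2$. A \emph{barrier} is a hyperplane $H=\{x\colon n_H\cdot x=p_H\}$, $|n_H|=1$, with a \emph{resistance} $r_H\in(0,\infty)$. An \emph{arrangement} $\omega$ is a locally finite family of distinct barriers. We assume that none of them contains the origin, and orient them so that $p_H>0$. The closures of the components of the complement of the barriers are convex polyhedra, called \emph{cells}. A \emph{state} $z$ is a cell together with one of its points $x$. A point off the barriers is identified with its state.

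The process $Z$, with position $X$, is a normally reflected Brownian motion in its current cell:
\begin{equation}\label{e:X}
\begin{aligned}
X_t&=X_0+W_t+\sum_H n_H\big(\ell^{H,+}_t-\ell^{H,-}_t\big),\\
\ell^{H,\pm}_t&=\lim_{\eta\downarrow0}\frac1{2\eta}\int_0^t\bI\big(0<\pm(n_H\cdot X_s-p_H)<\eta\big)\,\di s .
\end{aligned}
\end{equation}
From the side $\pm$ of $H$ it \emph{crosses} into the adjacent cell at the rate $\di\ell^{H,\pm}_t/r_H$. Thus $X$ is continuous, and the generator is $\frac12\Delta$ with the transmission conditions $\partial_nu^+=\partial_nu^-=(u^+-u^-)/r_H$. We put $\ell^H=\ell^{H,+}+\ell^{H,-}$. The law of the process started at the origin is $\P_\omega$.

Let $\mathcal S(z)$ be the finite set of barriers that separate the cell of $z$ from the origin, and define
\begin{equation}\label{e:Phi}
\Phi(z)=x+\sum_{H\in\mathcal S(z)}r_Hn_H,\qquad
Q(z)=\frac{|x|^2}2+\sum_{H\in\mathcal S(z)}r_Hp_H .
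\end{equation}
Our first result holds however the barriers intersect.

\begin{thm}\label{t:mart}
For every arrangement, $Z$ is defined for all times. The processes $M_t=\Phi(Z_t)$ and $Q(Z_t)-\frac d2t$ are local martingales, and
\begin{equation}\label{e:bracket}
\langle M\rangle_t=t\,\Id+\sum_Hr_H\,n_H\otimes n_H\,\ell^H_t .
\end{equation}
Moreover, $\E_\omega|X_t|^2\leq d\,t$.
\end{thm}

Now let $\omega$ be random, and let $\P$ be the joint law of $\omega$ and of the process started at the origin.

\smallskip\noindent
$\A_{\rm erg}$: The law of $\omega$ is invariant and ergodic under translations, and the mean number of barriers meeting the unit ball is finite.

\smallskip
The points $(n_H,p_H,r_H)$ then have the intensity $2\,\di p\,\Lambda(\di n,\di r)$ on $\{p>0\}$, where $\Lambda$ is a finite measure invariant under $n\mapsto-n$. Its total mass is the area density $S$.

\smallskip\noindent
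$\A_{\rm Poi}$: The points $(n_H,p_H,r_H)$ form a Poisson process with such an intensity.

\smallskip\noindent
$\A_r^q$: $\int r^q\,\di\Lambda<\infty$.

\smallskip
Assumption $\A_{\rm Poi}$ implies $\A_{\rm erg}$. Under $\A^1_r$ we set
\[
R=\int r\,n\otimes n\,\di\Lambda,\qquad D=(\Id+R)^{-1},
\]
and let $B$ be a Brownian motion with covariance matrix $D$, independent of $\omega$.

The rescaled process $X^\e_t=\e X_{t/\e^2}$ sees barriers whose spacing and resistance are both of order $\e$. As in \cite{APP25}, we may also make them sticky. Let $\gamma(n,r)\geq0$ be even in $n$, with $\Gamma=\int\gamma\,\di\Lambda<\infty$, and put
\[
A^\e_t=t+\e^2\sum_H\gamma(n_H,r_H)\,\ell^H_{t/\e^2}.
\]

\begin{thm}\label{t:hom}
Let $\A_{\rm erg}$ and $\A^1_r$ hold. For almost every $\omega$, under $\P_\omega$,
\[
X^\e\Rightarrow B,\qquad X^\e\circ(A^\e)^{-1}\Rightarrow(1+\Gamma)^{-1/2}B,\qquad\e\to0,
\]
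in $C(\bR_+,\bR^d)$.
\end{thm}

The approach to this limit is governed by the fluctuations
\[
F(z)=\Phi(z)-(\Id+R)x,\qquad F^*(L)=\sup_{|x|<L}|F(z)|
\]
of the accumulated resistance.

\smallskip\noindent
$\A_\kappa$: For some $\kappa\in(0,1)$ the family $\{L^{-2\kappa}F^*(L)^2\}_{L\geq1}$ is uniformly integrable, and the limit $\Sigma(x)=\lim_{L\to\infty}L^{-2\kappa}\,\E[F(Lx)\otimes F(Lx)]$ exists for every $x$.

\smallskip
Fix a unit vector $e$, and write
\[
\sigma^2=e\cdot De,\qquad m(t)=\E(e\cdot X_t)^2-\sigma^2t .
\]

\begin{thm}\label{t:tail}
Let $\A_{\rm erg}$, $\A_r^1$ and $\A_\kappa$ hold. Then
\begin{equation}\label{e:exact}
m(t)=\E\big(De\cdot F(X_t)\big)^2,\qquad t\geq0,
\end{equation}
and $m$ is a Bernstein function. With $c=\E[De\cdot\Sigma(B_1)De]$,
\[
\lim_{t\to\infty}t^{-\kappa}m(t)=c,\qquad
\lim_{t\to\infty}t^{k-\kappa}m^{(k)}(t)=c\,\kappa(\kappa-1)\cdots(\kappa-k+1),\quad k\geq1 .
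\]
\end{thm}

\begin{rem}
For a family of parallel barriers with equal resistances, $F$ is a multiple of the centred counting function of their positions. A structure factor of order $|k|^{\mathfrak p}$, $|\mathfrak p|<1$, corresponds to $2\kappa=1-\mathfrak p$. The rate $m'(t)\sim c\kappa\,t^{-(1+\mathfrak p)/2}$ is then the one predicted in \cite{NJHF}.
\end{rem}

\begin{thm}\label{t:poi}
1. Let $\A_{\rm Poi}$ and $\A^2_r$ hold. Then Theorem \ref{t:tail} applies with $\kappa=1/2$ and
\[
c=\sqrt{\frac2\pi}\int r^2\,(n\cdot De)^2\,(n\cdot Dn)^{1/2}\,\di\Lambda .
\]
2. If, in addition, the resistances are bounded, then
\[
\lim_{t\to\infty}\frac{\E(e\cdot X_t)^4-3\big(\E(e\cdot X_t)^2\big)^2}{t^{3/2}}
=2\sqrt{\frac2\pi}\int r^2\,(n\cdot De)^4\,(n\cdot Dn)^{-1/2}\,\di\Lambda .
\]
\end{thm}

\begin{exa}
In the model of \cite{NFJH} the normals are uniformly distributed and $r$ is constant. Then $R=\zeta\,\Id$ and $\sigma^2=1/(1+\zeta)$, so (P1) is exact in every dimension. Theorem \ref{t:poi} gives (P2) in the form
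\begin{equation}\label{e:iso}
\frac{\E(e\cdot X_t)^2}{\sigma^2t}-1\sim\frac{\zeta}{\sqrt{1+\zeta}}\cdot\frac r{1+\zeta}\sqrt{\frac2{\pi t}} .
\end{equation}
The renormalization group formula of \cite{NFJH} has $2(\sqrt{1+\zeta}-1)$ in place of the first factor. The two agree to first order in $\zeta$, and their ratio tends to $2$ as $\zeta\to\infty$.

The velocity autocorrelation $m''/2$ is negative and of order $t^{-3/2}$. The excess kurtosis of $e\cdot X_t$ is asymptotic to $6/(d+2)$ times the right-hand side of \eqref{e:iso}. For $d=1$, the amplitude in \eqref{e:iso} and the ratio $2$ agree with the physical derivations in \cite{NJHF} and \cite{Lee}.
\end{exa}

The last result treats a degenerate regime, in which the mean resistance is infinite.

\begin{thm}\label{t:heavy}
Let $\A_{\rm Poi}$ hold, with uniformly distributed normals independent of the resistances. Assume that $y^\alpha\Lambda(r>y)$ has a finite positive limit as $y\to\infty$, for some $\alpha\in(0,1)$. Then, in every dimension, the variables
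\[
t^{-\alpha/(1+\alpha)}\max_{s\leq t}|X_s|,\qquad t\geq1,
\]
and their reciprocals are tight under $\P$.
\end{thm}

We now discuss earlier work. The process with one barrier is the snapping out Brownian motion of Lejay \cite{Lejay}; see also Mandrekar and Pilipenko \cite{MP}, and Van Werde and Sanders \cite{VS} for several barriers. For parallel barriers, (P1) is the law of resistances in series \cite{Tanner}. Scaling limits of one-dimensional barrier models, including the exponent of Theorem \ref{t:heavy} for $d=1$, go back to Kawazu and Kesten \cite{KK}.

Hummel \cite{Hummel} and Heida \cite{Heida} homogenized heat conduction with random interfacial resistances in higher dimensions. In such results the effective matrix is defined by a cell problem. Long-time tails in static random media were derived by mode coupling in \cite{EMDB}. Gloria, Neukamm and Otto \cite{GNO} proved optimal decay bounds for independent conductances. Their concentration hypotheses do not cover infinite barriers, along which correlations do not decay.

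The papers \cite{APP24,APP25} treat parallel interfaces, which are visited one after another. Crossing barriers have no such order, and we obtain the limit of the local time sums from the ergodic theorem. The use of harmonic coordinates and time reversal follows \cite{KV,DFGW,LZ}. What is specific to the model is that the harmonic coordinates $\Phi$ are explicit. They form the subgradient of a convex function, as for the Hessian diffusions of \cite{Kol}, and $F$ is a Poisson version of Chentsov's field \cite{Chentsov}. Flatness is essential for this, and we make no claim about curved membranes.

\medskip\noindent
\textbf{Notation.} $\cH$ is the $(d-1)$-dimensional Hausdorff measure, and $\|\cdot\|_q$ is the norm of $L^q(\P)$. The arrangement $\omega$ translated by $-x$ is $\theta_x\omega$. The constant $C$ may change from line to line. It never depends on $t$, $L$, $N$ or $h$.

\section{Dynamics in a fixed arrangement. Proof of Theorem \ref{t:mart}}

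We use the following facts on reflected Brownian motion in a convex polyhedron, see \cite{Tanaka,BH90,BH91}; unbounded cells are covered by localization. It exists from every starting point and has a symmetric, strictly positive resolvent density. Its boundary term has the Revuz measure $\frac12\cH$ and does not charge faces of codimension at least two. Tanaka's formula identifies the boundary terms with the limits in \eqref{e:X}.

\smallskip\noindent
\textbf{Step 1. Construction.} We run the reflected motion until $\sum_H\ell^H/r_H$ reaches an independent standard exponential variable. We then cross the facet on which the particle lies, and start again. Let $\tau_L$ be the exit time from the ball $\{|x|<L\}$.

Crossings cannot accumulate before $\tau_L$. Indeed, only finitely many cells meet the ball. Let $T$ be the minimum of a number $\eta\leq1$, of $\tau_L$ and of the first crossing time. By convexity and It\^o's formula, $|X_T-X_0|^2$ has mean at most $d\eta$. Now apply It\^o's formula to $|X-x_0|^2$, where $x_0$ is a fixed interior point of the cell. It shows that the mean local time up to $T$ is at most $C\sqrt\eta$, uniformly in the initial state. For small $\eta$, the probability of a crossing before $\eta\wedge\tau_L$ is therefore at most $1/2$. The claim follows from the strong Markov property.

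\smallskip\noindent
\textbf{Step 2. The martingales.} Let $N^{H,\pm}$ count the crossings of $H$ from the side $\pm$. Its compensator is $\ell^{H,\pm}/r_H$. Hence
\[
J^H=r_H\big(N^{H,-}-N^{H,+}\big)+\ell^{H,+}-\ell^{H,-}
\]
are local martingales with $\langle J^H\rangle=r_H\ell^H$, orthogonal to each other and to $W$. The increment of $\bI(H\in\mathcal S(Z))$ is $N^{H,-}-N^{H,+}$, and $n_H\cdot X=p_H$ on the support of $\di\ell^H$. So \eqref{e:X} and It\^o's formula give, up to each $\tau_L$,
\begin{align*}
\Phi(Z_t)&=\Phi(Z_0)+W_t+\sum_Hn_HJ^H_t,\\
Q(Z_t)&=Q(Z_0)+\frac d2\,t+\int_0^tX_s\cdot\di W_s+\sum_Hp_HJ^H_t .
\end{align*}
This proves the martingale statements and \eqref{e:bracket}. Since $Q$ is bounded on bounded sets,
\begin{equation}\label{e:Q}
\E_\omega Q(Z_{t\wedge\tau_L})=\frac d2\,\E_\omega(t\wedge\tau_L).
\end{equation}
From another initial state, $Q(Z_0)$ is added to the right-hand side. As $Q\geq|x|^2/2$, we obtain $\tau_L\to\infty$, and Fatou's lemma gives $\E_\omega|X_t|^2\leq d\,t$. Theorem \ref{t:mart} is proved.

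\smallskip\noindent
\textbf{Step 3. Symmetry.} Let $g^0$ be the resolvent density of the process killed at its first crossing. It is symmetric, and it is positive exactly for pairs of states in the same cell. Decomposing according to the number $k$ of crossings, we find the resolvent density of $Z$:
\[
g(z,z')=\sum_{k\geq0}\int g^0(z,y_1)\,g^0(y_1',y_2)\cdots g^0(y_k',z')\prod_{i=1}^k\frac{\cH(\di y_i)}{2r(y_i)} .
\]
Here $y_i$ runs over the states on facets, $y_i'$ is the same point in the adjacent cell, and $r(y_i)$ is the resistance there. The kernel $g$ is symmetric and strictly positive. Thus $Z$ is reversible with respect to Lebesgue measure.

The same decomposition shows that the potential of $f(X)\,\di\ell^H$ is $\frac12\int g(\cdot,y)f(y)\,\cH(\di y)$, integrated over both sides of $H$. Integrating over the starting point and inverting the Laplace transform, we get
\begin{equation}\label{e:revuz}
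\int_{\bR^d}\E_{\omega,x}\int_0^tf(X_s)\,\di\ell^H_s\,\di x=t\int_Hf\,\di\cH,\qquad f\geq0,
\end{equation}
where $\E_{\omega,x}$ refers to the process started at $x$.

\section{Dynamics in a random arrangement. Limit theorem for sums of local times}

In this section $\A_{\rm erg}$ holds. For fixed $t$, let $\widehat\omega=\theta_{X_t}\omega$, and let $\widehat Z$ be the right-continuous version of $(Z_{t-s})_{s\leq t}$, translated by $-X_t$.

\begin{lem}\label{l:rev}
The pairs $(\omega,(Z_s)_{s\leq t})$ and $(\widehat\omega,\widehat Z)$ have the same law under $\P$. The Markov process $\omega_t=\theta_{X_t}\omega$ is stationary and reversible. If $f\in L^2$ is invariant under its time-one transition operator, then $f$ is constant.
\end{lem}

\begin{proof}
By stationarity we may start the particle at a point $x$ distributed with a probability density $\varrho$, and recentre at $x$. Reversibility of $Z$ moves the weight $\varrho$ from the initial point to the final one. We recentre again and use $\int\varrho(x+X_t)\,\di x=1$. This gives the first two statements.

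The transition operators of $\omega_t$ are self-adjoint, so $f$ is invariant under all of them. Hence $f(\theta_{X_t}\omega)=f(\omega)$ a.s.\ for each $t$. Since $g>0$, we get $f(\theta_x\omega)=f(\omega)$ for almost all $x$, and $f$ is constant by ergodicity.
\end{proof}

We call a functional of $(\omega,(Z_s)_{s\leq t})$ \emph{even} if it is unchanged by this reversal, and \emph{odd} if it changes sign. By \eqref{e:X}, integrals of translation covariant weights against the one-sided local times are even. The vector $\Phi(z)-x$ is the sum of $r_H$ times the normal in the direction of crossing, taken along any path from $0$ to $z$. Therefore
\begin{equation}\label{e:cocycle}
\Phi(\omega,x+y)=\Phi(\omega,x)+\Phi(\theta_x\omega,y).
\end{equation}
The same identity holds for $F$. In particular $X_t$, $M_t$ and $F(X_t)$ are odd.

\begin{lem}\label{l:loc}
Let $f(\omega,H,x)\geq0$ be invariant under simultaneous translation of its arguments, and put $\bar f=\E\sum_H\int_{H\cap[0,1]^d}f\,\di\cH$. Then
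\[
\E\sum_H\int_0^tf(\omega,H,X_s)\,\di\ell^H_s=\bar f\,t .
\]
If $\bar f<\infty$, then a.s., locally uniformly in $t$,
\[
\e^2\sum_H\int_0^{t/\e^2}f(\omega,H,X_s)\,\di\ell^H_s\to\bar f\,t,\qquad\e\to0 .
\]
For $f=f(n_H,r_H)$ even in $n_H$, we have $\bar f=\int f\,\di\Lambda$.
\end{lem}

\begin{proof}
Insert $1=\int\bI(x+X_s\in[0,1]^d)\,\di x$, use stationarity to start the particle at $x$, and apply \eqref{e:revuz}. This gives the mean. By Lemma \ref{l:rev}, the increments over the intervals $[k,k+1]$ form a stationary ergodic sequence. Birkhoff's theorem and monotonicity in $t$ give the limit. The last formula follows from the form of the intensity.
\end{proof}

\begin{lem}\label{l:lln}
Under $\A_r^1$, $F^*(L)/L\to0$ a.s.
\end{lem}

\begin{proof}
The vector $\Phi(z)$ is a subgradient at $x$ of the convex function
\[
\varphi(x)=\frac{|x|^2}2+\sum_Hr_H(n_H\cdot x-p_H)^+ .
\]
Its Hessian is the stationary measure $\Id\,\di x+\sum_Hr_H\,n_H\otimes n_H\,\cH|_H$. By the ergodic theorem for random measures \cite[Section 12.2]{DVJ}, the Hessians of $\varphi_L=L^{-2}\varphi(L\,\cdot)$ converge vaguely to $(\Id+R)\,\di x$, almost surely.

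We have $\varphi_L\geq0=\varphi_L(0)$. The mean of $\varphi_L$ over the sphere of radius $a$ is convex in $a$. It is therefore at most $a$ times its right derivative, which is the mass of $\Delta\varphi_L$ in the closed ball divided by the area of the sphere. So the convex functions $\varphi_L$ are locally bounded, uniformly in $L\geq1$, and hence locally precompact.

Every limit is non-negative, vanishes at $0$ and has the Hessian $\Id+R$. Thus $\varphi_L\to\frac12x\cdot(\Id+R)x$. The subgradients then converge locally uniformly to $(\Id+R)x$, see \cite[Theorem 24.5]{Rock}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hom}]
Let $M^\e_t=\e M_{t/\e^2}$. By \eqref{e:bracket} and Lemma \ref{l:loc}, $\langle M^\e\rangle_t\to t(\Id+R)$ a.s. For $\eta>0$, the compensator of the sum of the squared jumps larger than $\eta$ is
\[
\e^2\sum_Hr_H\,\bI(\e r_H>\eta)\,\ell^H_{t/\e^2}.
\]
Its upper limit is at most $t\int r\,\bI(r>K)\,\di\Lambda$ for every integer $K$, so it tends to zero. The martingale limit theorem \cite[Theorem VIII.3.22]{JS} shows that, for almost every $\omega$, $M^\e$ converges to a Brownian motion with covariance $\Id+R$.

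By \eqref{e:Phi}, $x\cdot\Phi(z)\geq|x|^2$, so $|X^\e|\leq|M^\e|$. Lemma \ref{l:lln} now gives $X^\e-DM^\e\to0$ locally uniformly in probability. Since $D(\Id+R)D=D$, we obtain $X^\e\Rightarrow B$. Finally, $A^\e_t\to(1+\Gamma)t$ locally uniformly by Lemma \ref{l:loc}, which gives the second limit.
\end{proof}

\section{Proof of Theorem \ref{t:tail}}\label{s:tail}

Put $\chi=De\cdot F$ and $Y=De\cdot M$, so that
\begin{equation}\label{e:Y}
e\cdot X_t=Y_t-\chi(Z_t).
\end{equation}
For fixed $t$ the point $X_t$ is a.s.\ off the barriers, and we write $\chi(X_t)$. By Lemma \ref{l:loc}, $\E\langle Y\rangle_t=\sigma^2t$. Hence $Y$ is a square integrable $\P_\omega$-martingale for almost every $\omega$, and $\E Y_t^2=\sigma^2t$.

Theorem \ref{t:mart} gives $\P_\omega(|X_t|>a)\leq d\,t/a^2$ for \emph{every} $\omega$. Summing over dyadic shells and using $\A_\kappa$, we obtain for $N\geq1$
\begin{equation}\label{e:shell}
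\E\big[F^*(2|X_t|)^2;\,|X_t|>N\big]\leq\sum_{j\geq0}\frac{d\,t}{4^jN^2}\,\E F^*(2^{j+2}N)^2\leq CtN^{2\kappa-2}.
\end{equation}

\begin{lem}\label{l:orth}
If $U\in L^2(\P)$ is odd and $\E_\omega U=0$ a.s., then $\E[U\chi(X_t)]=0$. Moreover, $t\mapsto\E\chi(X_t)^2$ is a Bernstein function.
\end{lem}

\begin{proof}
Let $-\psi_N(\omega)$ be the average of $\chi(\omega,y)$ over $|y|<N$. By \eqref{e:cocycle},
\[
\psi_N(\theta_x\omega)-\psi_N(\omega)=\chi(x)-\Delta_N(x),
\]
where $\Delta_N(x)$ is the average of $\chi(x+y)-\chi(y)$ over the same ball. Comparing the two balls gives $|\Delta_N(x)|\leq C|x|F^*(2N)/N$ for $|x|\leq N$. For $|x|>N$ we have $|\Delta_N(x)|\leq2F^*(2|x|)$. By Theorem \ref{t:mart} and \eqref{e:shell}, $\E\Delta_N(X_t)^2\leq CtN^{2\kappa-2}$. Thus
\[
\psi_N(\omega_t)-\psi_N(\omega_0)\to\chi(X_t)\quad\text{in }L^2(\P).
\]
Now $\E[U\psi_N(\omega_0)]=0$ by assumption, and reversal gives $\E[U\psi_N(\omega_t)]=-\E[U\psi_N(\omega_0)]=0$. This proves the first claim.

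By the spectral theorem, $\E(\psi_N(\omega_t)-\psi_N(\omega_0))^2$ is a Bernstein function of $t$. This class is closed under pointwise limits \cite[Chapter 3]{SSV}.
\end{proof}

Taking $U=Y_t$ and using \eqref{e:Y}, we obtain \eqref{e:exact}. To evaluate its right-hand side we must decouple the particle from the field.

\begin{lem}\label{l:dec}
Let $\xi_L$ be $\bR^k$-valued functionals whose laws under $\P_\omega$ converge, for almost every $\omega$, to the law of a non-degenerate Gaussian vector $\xi$, taken independent of $\omega$. Let $f_L(\omega,y)$ be measurable functions, and let $I_K=[-K,K]^k$. Assume that
\begin{itemize}
\item[(i)] for each $K$, the variables $\sup_{I_K}|f_L|$ are uniformly integrable;
\item[(ii)] for each $K$, $\lim_{\eta\to0}\limsup_L\sup_I\E\,\mathrm{osc}_I f_L=0$, where $I$ runs over the cubes of side $\eta$ in $I_K$;
\item[(iii)] $\lim_{K\to\infty}\limsup_L\E[|f_L(\xi_L)|;\,\xi_L\notin I_K]=0$, and the same holds with $\xi$ in place of $\xi_L$.
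\end{itemize}
Then $\E f_L(\xi_L)-\E f_L(\xi)\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
Partition $I_K$ into cubes $I$ of side $\eta$ with centres $y_I$. Then
\[
\big|\E_\omega[f_L(\xi_L);\,\xi_L\in I]-f_L(y_I)\,\P_\omega(\xi_L\in I)\big|\leq\P_\omega(\xi_L\in I)\,\mathrm{osc}_If_L ,
\]
and likewise for $\xi$. We have $\P_\omega(\xi_L\in I)\to\P(\xi\in I)$ a.s. By (i), replacing the first probability by the second on both sides costs $o(1)$ in $L^1$. So the contributions of $I_K$ to the two expectations differ by at most $2\sum_I\P(\xi\in I)\,\E\,\mathrm{osc}_If_L+o(1)$. We conclude by (ii) and (iii).
\end{proof}

Let $L=\sqrt t$, $\xi_L=X_t/L$, $\chi_L(y)=L^{-\kappa}\chi(Ly)$ and $f_L=\chi_L^2$. Theorem \ref{t:hom} gives the required convergence with $\xi=B_1$. Condition (i) is part of $\A_\kappa$. By \eqref{e:cocycle} and stationarity,
\begin{equation}\label{e:osc}
\|\mathrm{osc}_I\chi_L\|_2\leq2L^{-\kappa}\|F^*(\sqrt d\,\eta L)\|_2\leq C\eta^\kappa\quad\text{if }\eta L\geq1,
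\end{equation}
and (ii) follows by the Cauchy--Schwarz inequality. Condition (iii) follows from \eqref{e:shell} with $N=KL$ and from the bound $\E\chi_L(y)^2\leq C(1+|y|)^{2\kappa}$. The latter also permits dominated convergence, so
\[
t^{-\kappa}m(t)=\E\chi_L(\xi_L)^2=\E\chi_L(B_1)^2+o(1)\to c .
\]
Finally, the Bernstein functions $a\mapsto t^{-\kappa}m(ta)$ converge pointwise to $ca^\kappa$. All their derivatives then converge on $(0,\infty)$, see \cite[Chapter 3]{SSV}. Taking $a=1$ finishes the proof.\qed

\section{Proof of Theorem \ref{t:poi}}

Throughout this section $u=n\cdot De$ and $v=n\cdot Dn$.

\subsection{The variance}

\begin{lem}\label{l:max}
Under $\A_{\rm Poi}$, for $q\geq2$ and $L\geq1$,
\[
\|F^*(L)\|_q\leq C\sqrt L\,\Big(\int r^q\,\di\Lambda\Big)^{1/q},\qquad C=C(d,q,S).
\]
The same holds if $r$ is replaced by a function of $r$, both here and in the definition of $F$.
\end{lem}

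\begin{proof}
For $|x|<L$, $F(x)$ is the centred sum of $f_x=r\,n\,\bI(n\cdot x>p)$ over the barriers with $p\leq L$. Their number $\nu$ is Poisson with mean $2SL$, and given $\nu$ they are independent and identically distributed.

The sets $\{(n,p)\colon n\cdot x>p\}$ form a Vapnik--Chervonenkis class. So each coordinate of $\{f_x\}$ is a VC-subgraph class with envelope $r$. For such a class, the supremum of the centred sum of $\nu$ independent terms has $L^q$-norm at most $C\sqrt\nu$ times the $L^q$-norm of the envelope \cite[Theorems 2.6.7 and 2.14.1]{VW}. The conditional mean differs from the unconditional one by at most $|\nu-2SL|\,S^{-1}\int r\,\di\Lambda$. Averaging over $\nu$ gives the claim.
\end{proof}

Split $r$ into $r\,\bI(r\leq K)$ and $r\,\bI(r>K)$. After division by $\sqrt L$, the supremum of the first part of $F$ is bounded in $L^4$. That of the second part is small in $L^2$ for large $K$, uniformly in $L$. Hence $F^*(L)^2/L$ is uniformly integrable. The covariance formula for Poisson sums gives
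\[
\E[F(x)\otimes F(x)]=\int r^2\,|n\cdot x|\;n\otimes n\,\di\Lambda .
\]
So $\A_\kappa$ holds with $\kappa=1/2$. Since $\E|n\cdot B_1|=\sqrt{2v/\pi}$, part 1 follows.

\subsection{The fourth cumulant}

Now the resistances are bounded, so the jumps of $Y$ are bounded. Let $t\geq1$, and abbreviate $\chi=\chi(X_t)$. Put
\[
w=ru^2,\qquad\bar w=\int w\,\di\Lambda,\qquad V_t=\langle Y\rangle_t-\sigma^2t=\sum_Hw_H\ell^H_t-\bar w\,t .
\]

\smallskip\noindent
\textbf{Step 1. Moments.} The local time term in \eqref{e:X} is even and $X_t$ is odd. Hence $2X_t=W_t-\widehat W_t$, where $\widehat W_t$ has the law of $W_t$. This gives the first of the bounds
\begin{equation}\label{e:mom}
\|X_t\|_q\leq C\sqrt t,\qquad\|\chi\|_q\leq Ct^{1/4},\qquad\|Y_t\|_q\leq C\sqrt t,\qquad q<\infty .
\end{equation}
The second follows from the first, Lemma \ref{l:max} and H\"older's inequality on the events $\{k\leq|X_t|/\sqrt t<k+1\}$. The third follows from \eqref{e:Y}. By the Doob and Burkholder inequalities, $\sup_{s\leq t}|Y_s|$, $[Y]_t$ and $\langle Y\rangle_t$ have all moments. This justifies taking expectations of the local martingales below.

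\smallskip\noindent
\textbf{Step 2. Smoothing the local times.} Let $\rho$ be a smooth even probability density supported in $[-1,1]$, and let $\rho_h=h^{-1}\rho(\cdot/h)$. Put
\[
\mu_h(x)=\sum_Hw_H\,\rho_h(n_H\cdot x-p_H),\qquad V^h_t=\int_0^t\big(\mu_h(X_s)-\bar w\big)\,\di s .
\]

\begin{lem}\label{l:smooth}
$\|V_t-V^h_t\|_2\leq C\sqrt{th}$ for all $h>0$, and $\|V_t\|_2\leq Ct^{3/4}$.
\end{lem}

\begin{proof}
The function $\beta(y)=\bI(y>0)-\int_{-\infty}^y\rho$ is odd off the origin and supported in $[-1,1]$. Define
\[
G(z)=\sum_Hw_H\,n_H\,\beta\big((n_H\cdot x-p_H)/h\big),
\]
using on a barrier the one-sided value from the cell of $z$. This field is translation covariant. Inside the cells $\operatorname{div}G=-\mu_h$. On the two sides of $H$ we have $G=\bar G\pm\frac12w_Hn_H$, where $\bar G$ is the sum over the other barriers. Consider
\[
O_t=\int_0^tG(Z_s)\circ\di X_s+\sum_Hr_H\int_0^t\bar G(X_s)\cdot n_H\,\di\big(N^{H,-}_s-N^{H,+}_s\big).
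\]
This functional is odd: the Stratonovich integral is a limit of symmetric Riemann sums, and reversal changes the direction of each crossing. By \eqref{e:X},
\[
O_t=\mathcal M_t+\tfrac12(V_t-V_t^h),\qquad
\mathcal M_t=\int_0^tG(Z_s)\cdot\di W_s+\sum_H\int_0^t\bar G(X_s)\cdot n_H\,\di J^H_s .
\]
Since $V_t-V^h_t$ is even, adding the reversed identity gives $\|V_t-V^h_t\|_2\leq2\|\mathcal M_t\|_2$.

The vector $G(0)$ is a centred Poisson sum, and $\E|G(0)|^2\leq Ch$. By Lemmas \ref{l:rev} and \ref{l:loc} and the Mecke formula,
\[
\E\mathcal M_t^2=t\,\E|G(0)|^2+t\int r\,\E\big(G(0)\cdot n\big)^2\,\di\Lambda\leq Cth .
\]
Finally, stationarity of $\omega_s$ gives $\|V^h_t\|_2\leq t\|\mu_h(0)-\bar w\|_2\leq Cth^{-1/2}$. Take $h=\sqrt t$.
\end{proof}

\smallskip\noindent
\textbf{Step 3. Reduction to quadratic terms.} Let $T_t=\sum_{s\leq t}(\Delta Y_s)^3$, and let $\widetilde T$ be its compensator. The variable $T_t$ is odd. The variable $\widetilde T_t$ is a sum of one-sided local times, so it is even. They are therefore orthogonal, and
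\[
\E T_t^2\leq\E(T_t-\widetilde T_t)^2=\E\sum_{s\leq t}(\Delta Y_s)^6\leq Ct .
\]
By It\^o's formula, $Y^3-3Y\langle Y\rangle-T$ is a martingale, and its value at time $t$ is odd. Applying Lemma \ref{l:orth} to it and to $Y_t$, we get
\begin{equation}\label{e:Y3}
\E[Y_t^3\chi]=3\,\E[Y_tV_t\chi]+\mathcal O(t^{3/4}).
\end{equation}
It\^o's formula also gives
\[
\E Y_t^4=6\,\E\int_0^tY_s^2\,\di\langle Y\rangle_s+4\,\E[Y_t\widetilde T_t]+\E\sum_{s\leq t}(\Delta Y_s)^4 .
\]
The second term vanishes by parity, and the third is $\mathcal O(t)$. By reversal and the martingale property,
\[
\E\int_0^tY_s^2\,\di\langle Y\rangle_s=\E\int_0^t(Y_t-Y_s)^2\,\di\langle Y\rangle_s
=\E\int_0^t\big(\langle Y\rangle_t-\langle Y\rangle_s\big)\,\di\langle Y\rangle_s=\tfrac12\E\langle Y\rangle_t^2 .
\]
Thus $\E Y_t^4=3\sigma^4t^2+3\,\E V_t^2+\mathcal O(t)$. We expand $(Y_t-\chi)^4$ and use \eqref{e:exact}, \eqref{e:mom}, \eqref{e:Y3} and Lemma \ref{l:smooth}. The fourth cumulant of $e\cdot X_t$ equals
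\begin{equation}\label{e:cum}
3\,\E V_t^2-12\,\E\big[(e\cdot X_t)V_t\chi\big]+6\,\E\big[\big((e\cdot X_t)^2-\sigma^2t\big)\chi^2\big]+\mathcal O(t^{5/4}).
\end{equation}

\smallskip\noindent
\textbf{Step 4. Passage to the limit.} Let $L=\sqrt t$, fix $\delta\in(0,1]$ and take $h=\delta L$. By Lemma \ref{l:smooth}, replacing $V_t$ by $V^h_t$ changes \eqref{e:cum} by at most $C\sqrt\delta\,t^{3/2}$. Moreover,
\[
t^{-3/4}V^h_t=\int_0^1U_L(X_{at}/L)\,\di a,\qquad U_L(y)=\sqrt L\,\big(\mu_{\delta L}(Ly)-\bar w\big).
\]
The stationary field $U_L$ and its derivatives are normalized centred Poisson sums, whose moments are bounded uniformly in $L\geq1$. By Sobolev's inequality, the same is true of the supremum of $|U_L|+|\nabla U_L|$ over a unit cube.

Together with Lemma \ref{l:max}, \eqref{e:osc} and \eqref{e:mom}, this verifies (i)--(iii) of Lemma \ref{l:dec} for the functions
\[
U_L(y)U_L(y'),\qquad(e\cdot y)\chi_L(y)U_L(y'),\qquad\big((e\cdot y)^2-\sigma^2\big)\chi_L(y)^2,
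\]
evaluated at positions of the path $X_{\cdot\,t}/L$ at distinct positive times. The expectations are bounded uniformly in these times. We may therefore replace the path by the independent motion $B$ under the time integrals.

The covariances of the fields do not depend on $L$:
\begin{align*}
\E[U_L(y)U_L(y')]&=\int r^2u^4\,(\rho_\delta*\rho_\delta)\big(n\cdot(y-y')\big)\,\di\Lambda,\\
\E[\chi_L(y)U_L(y')]&=\int r^2u^3\int_\bR\big(\bI(p<n\cdot y)-\bI(p<0)\big)\rho_\delta(n\cdot y'-p)\,\di p\,\di\Lambda,\\
\E\chi_L(y)^2&=\int r^2u^2\,|n\cdot y|\,\di\Lambda .
\end{align*}
Let $\delta\to0$, noting that $v$ is bounded away from zero. The process $n\cdot B$ has variance $v$ per unit time, and its covariance with $e\cdot B$ is $u$ per unit time. Gaussian integration by parts gives
\begin{align*}
\int_0^1\!\!\int_0^1\frac{\di a\,\di b}{\sqrt{2\pi v|a-b|}}&=\frac83\,\frac1{\sqrt{2\pi v}},\\
\int_0^1\E\Big[(e\cdot B_1)\big(\bI(n\cdot B_a<n\cdot B_1)-\bI(n\cdot B_a<0)\big)\Big]\di a
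&=\int_0^1\frac{u(\sqrt{1-a}+\sqrt a)}{\sqrt{2\pi v}}\,\di a=\frac43\,\frac u{\sqrt{2\pi v}},\\
\E\big[\big((e\cdot B_1)^2-\sigma^2\big)|n\cdot B_1|\big]&=\frac{2u^2}{\sqrt{2\pi v}} .
\end{align*}
Hence \eqref{e:cum}, divided by $t^{3/2}$, converges to
\[
\Big(3\cdot\frac83-12\cdot\frac43+6\cdot2\Big)\int\frac{r^2u^4}{\sqrt{2\pi v}}\,\di\Lambda
=2\sqrt{\frac2\pi}\int r^2u^4v^{-1/2}\,\di\Lambda .
\]
This proves part 2.\qed

\section{Proof of Theorem \ref{t:heavy}}

Let $Q^-(L)$ and $Q^+(L)$ be the infimum and the supremum of $Q$ over the states with $|x|=L$ and $|x|\leq L$, respectively. From \eqref{e:Q} we obtain
\begin{equation}\label{e:exit}
\P_\omega(\tau_L\leq t)\leq\frac{d\,t}{2Q^-(L)},\qquad
\P_\omega(\tau_L>t)\leq\frac{2Q^+(L)}{d\,t}.
\end{equation}
We show that both $Q^\pm(L)$ are of order $L^{1+1/\alpha}$ in probability.

First, $Q^+(L)\leq L^2/2+L\sum_{p_H\leq L}r_H$. The last sum, divided by $L^{1/\alpha}$, converges in law to a stable variable. As $\alpha<1$, the variables $L^{-1-1/\alpha}Q^+(L)$ are tight.

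Next, cover the unit sphere by finitely many caps $\mathcal U_j$ of positive measure and diameter less than $1/4$. Let $r_j(L)$ be the largest resistance among the barriers with $n_H\in\mathcal U_j$ and $L/2\leq p_H\leq3L/4$, and zero if there is none. If $x/L\in\mathcal U_j$, each of these barriers separates $x$ from the origin. Hence $Q^-(L)\geq\frac L2\min_jr_j(L)$. For some $c_j>0$,
\[
\P\big(r_j(L)\leq\eta L^{1/\alpha}\big)\to\exp(-c_j\eta^{-\alpha}),\qquad L\to\infty .
\]
So the variables $L^{1+1/\alpha}/Q^-(L)$ are tight.

Take $L=Kt^{\alpha/(1+\alpha)}$ in \eqref{e:exit}. Then $\limsup_{t\to\infty}\P(\tau_L\leq t)$ tends to zero as $K\to\infty$, and $\limsup_{t\to\infty}\P(\tau_L>t)$ tends to zero as $K\to0$. On bounded intervals $[1,t_0]$ tightness follows from monotonicity of the maximum, which is a.s.\ positive and finite.\qed

\end{document}
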